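\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\Star}[1]{\mathrm{St}(#1)}
\newcommand{\Link}[1]{\mathrm{Lk}(#1)}
\newcommand{\gen}[2]{\pi^{#1}_{#2}}
\newcommand{\inner}[1]{\iota^{#1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\RR}{\mathbb{R}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\pagestyle{plain}

\title{A Short Computation of the BNS-Invariant of the Pure Symmetric Automorphisms of a Right-Angled Artin Group}
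\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Koban and Piggott's description of the BNS-invariant of the pure symmetric automorphism group of a right-angled Artin group. Adding one isolated vertex to the defining graph merges the two cases of their theorem, and the proof needs no presentation of the group. We also simplify their deduction that the group is not a right-angled Artin group when the graph has a separating intersection of links.
\end{abstract}

\maketitle

\section{Introduction}

Bieri, Neumann and Strebel \cite{BNS} attached to each finitely generated group $G$ an open subset $\Sigma^1(G)$ of its character sphere, which detects the finitely generated subgroups among those containing $[G,G]$. Meier and VanWyk \cite{MV} found this BNS-invariant for right-angled Artin groups, and Orlandi-Korner \cite{OK} found it for the pure symmetric automorphism groups of free groups. Koban and Piggott \cite{KP} extended her result to the pure symmetric automorphism group $P\Sigma(A)$ of any right-angled Artin group $A$. Their theorem, which is Theorem~\ref{Theorem:A} in \S~\ref{main} below, is an input to later work such as \cite{DW, Esc}.

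The proof in \cite{KP} first reduces to two types of character and then studies each type separately. It does so by repeated appeals to a six-case classification of pairs of partial conjugations from \cite{GPR}, and it also uses Toinet's presentation of $P\Sigma(A)$ \cite{Toinet}. We know of no later simplification. The proof given here needs none of these ingredients. We add an isolated vertex $\infty$ to the defining graph, and regard the inverse of conjugation by a vertex $a$ as one more partial conjugation, with domain $\{\infty\}$. The generators with acting letter $a$ then have trivial product, so a subgroup cannot omit exactly one of them, and a character cannot be non-zero on exactly one of them. With one commutation rule, this yields the harder implication of Theorem~\ref{Theorem:A} in a few lines (Proposition~\ref{Prop:Necessary}). The other implication comes from an action of $P\Sigma(A)$ on a free product of three abelian groups. Apart from two general facts about $\Sigma^1$, the only result quoted in the proof is Laurence's theorem that partial conjugations generate $P\Sigma(A)$.

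Several of the tools are borrowed. The use of axes in $\RR$-trees follows \cite{OK, KP}. Adding $\infty$ amounts to the familiar device of viewing $\Aut(A)$ inside $\Out(A \ast \mathbb{Z})$, and Day and Wade \cite{DW} exploit the analogous product relation in $\Out(A)$. Guirardel and Sale \cite{GS} pass from separating intersections of links (SILs) to free products of three abelian groups for a different purpose.

Koban and Piggott applied their computation to prove the ``only if'' half of the next theorem. The ``if'' half is due to Charney, Ruane, Stambaugh and Vijayan \cite{CRSV}, and we quote it, as \cite{KP} does.

\setcounter{mainthm}{1}
\begin{mainthm}[\cite{CRSV, KP}]\label{Theorem:B}
Let $A$ be the right-angled Artin group on a finite graph $\Gamma$. Then $P\Sigma(A)$ is a right-angled Artin group, up to isomorphism, if and only if $\Gamma$ has no SIL.
\end{mainthm}

The argument in \cite{KP} is an inclusion-exclusion count of dimensions, which was interpreted as an Euler characteristic in \cite{DW}. We replace the count by a remark about bases.

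In \S~\ref{BNS} we recall what is needed about $\Sigma^1$, and in \S~\ref{psa} we set up the enlarged generating set. Theorem~\ref{Theorem:A} is proved in \S~\ref{main}, with one implication in \S~\ref{necessary} and the other in \S~\ref{sufficient}. Theorem~\ref{Theorem:B} is the subject of \S~\ref{sils}.

\section{The BNS-invariant}\label{BNS}

A \emph{character} of a finitely generated group $G$ is a homomorphism $\chi\colon G \to \RR$. The classes $[\chi]$ of non-zero characters up to positive scaling form the \emph{character sphere} $S(G)$. An element $g$ is \emph{$\chi$-hyperbolic} if $\chi(g) \neq 0$, and \emph{$\chi$-elliptic} otherwise.

As in \cite{KP}, we use Brown's description of the invariant \cite{Brown}. A class $[\chi]$ lies in the complement $\Sigma^1(G)^c$ if and only if $G$ has an isometric action on an $\RR$-tree such that exactly one end $e$ is fixed, each $g \in G$ has translation length $|\chi(g)|$, and the elements with $\chi(g)>0$ translate away from $e$.

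The next lemma packages the axis arguments of \cite{OK, KP}. Compare also the ``connected and dominating'' criterion of \cite{KMM}.

\begin{lem}\label{Lemma:Subgroup}
If $[\chi] \in \Sigma^1(G)^c$, then each $\chi$-hyperbolic element $g$ lies in a proper subgroup $M$ of $G$ which contains the centralizer of every $\chi$-hyperbolic element of $M$.
\end{lem}

\begin{proof}
Take an action as above, and let $M$ be the setwise stabilizer of the axis $\ell$ of $g$. Since $g$ fixes $e$, this is an end of $\ell$. The other end of $\ell$ is not fixed by $G$, so $M \neq G$. A hyperbolic element $h \in M$ preserves the line $\ell$, which is therefore its axis. Hence the centralizer of $h$ preserves $\ell$.
\end{proof}

We also need the standard facts that a non-trivial free product has empty invariant, and that the complement of $\Sigma^1$ pulls back under epimorphisms (see \cite{BNS, Strebel}). We use them in the following form.

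\begin{lem}\label{Lemma:FreeProduct}
If a non-zero character $\chi$ factors through an epimorphism from $G$ onto a free product of two non-trivial groups, then $[\chi] \in \Sigma^1(G)^c$.
\end{lem}

\section{Pure symmetric automorphisms and a vertex at infinity}\label{psa}

Fix a finite simplicial graph $\Gamma$ with vertex set $V$. For $a \in V$, let $\Link{a}$ be the set of neighbors of $a$, and let $\Star{a} = \Link{a} \cup \{a\}$. We identify full subgraphs with their vertex sets. The right-angled Artin group $A$ is generated by $V$, subject to the relations that adjacent vertices commute. From now on $G = P\Sigma(A)$ is the group of automorphisms of $A$ that preserve the conjugacy class of every vertex.

For a component $K$ of $\Gamma \setminus \Star{a}$, the \emph{partial conjugation} $\gen{a}{K}$ sends $v$ to $a^{-1}va$ if $v \in K$, and fixes all other vertices. Let $\cP$ be the set of partial conjugations. By a theorem of Laurence \cite{Laurence}, $\cP$ generates $G$. For fixed $a$ the automorphisms $\gen{a}{K}$ commute, and their product is the inner automorphism $\inner{a}\colon w \mapsto a^{-1}wa$.

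Let $\Gamma^+$ be $\Gamma$ together with a new isolated vertex $\infty$. A \emph{domain} of $a \in V$ is a component of $\Gamma^+ \setminus \Star{a}$, so it is either $\{\infty\}$ or a component of $\Gamma \setminus \Star{a}$. For the domain $\{\infty\}$ we define
$$\gen{a}{\infty} = (\inner{a})^{-1} \in G.$$
Let $\cP^+$ be the family of all $\gen{a}{K}$, indexed by the pairs $(a,K)$ with $a \in V$ and $K$ a domain of $a$. We call its members \emph{generators}, and we call $a$ the \emph{letter} of $\gen{a}{K}$. Generators with the same letter commute, and for each $a \in V$ we have
\begin{equation}\label{Eq:Product}
\prod_{K \text{ a domain of } a} \gen{a}{K} = 1.
\end{equation}
No edge joins two different domains of $a$, so
\begin{equation}\label{Eq:Miss}
\text{if $b \in V$ lies in one domain of $a$, then the other domains of $a$ miss $\Star{b}$.}
\end{equation}

\begin{defn}
Two generators $\gen{a}{K}$ and $\gen{b}{L}$ \emph{clash} if $a \in L$, or $b \in K$, or $K = L$.
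\end{defn}

The following well-known rule (compare \cite{GPR, Toinet}) is all we need to know about commutation.

\begin{lem}\label{Lemma:Commute}
Generators which do not clash commute.
\end{lem}

\begin{proof}
Suppose $a \notin L$, $b \notin K$ and $K \neq L$. If $K = \{\infty\}$, then $\gen{b}{L}$ is a partial conjugation fixing $a$, so it commutes with $\inner{a}$. The case $L = \{\infty\}$ is symmetric.

Otherwise both generators are partial conjugations fixing $a$ and $b$. Their two compositions agree on the vertices outside $K \cap L$, and conjugate those in $K \cap L$ by $ab$ and by $ba$. This settles the case $b \in \Star{a}$. If $b \notin \Star{a}$, then $K \cup L$ misses both stars by \eqref{Eq:Miss}. If it were connected we would have $K = K \cup L = L$. Hence $K \cap L = \emptyset$.
\end{proof}

Next we record a known fact about free products of three groups (see \cite{CG, MM} for much more general results), with a direct ping-pong proof. Let $F = F_1 \ast F_2 \ast F_3$, where the factors are non-trivial abelian groups and indices are read modulo $3$. For $x \in F_i$, let $t_x \in \Aut(F)$ send each $y \in F_{i+1}$ to $x^{-1}yx$ and fix the other two factors pointwise. The map $x \mapsto t_x$ is a homomorphism on each factor, so it induces a homomorphism $\theta\colon F \to \Out(F)$.

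\begin{lem}\label{Lemma:PingPong}
The homomorphism $\theta$ is injective.
\end{lem}

\begin{proof}
Write $F$ as the fundamental group of a tripod of groups, with trivial central group and with $F_1, F_2, F_3$ at the leaves. Let $T$ be the Bass-Serre tree; its edge stabilizers are trivial. If $\alpha \in \Aut(F)$ maps each factor to a conjugate of itself, then $\alpha(F_i)$ fixes a unique vertex $v_i(\alpha)$ of $T$, and these three vertices are distinct. Say that $\alpha$ is \emph{centered at $i$} if $v_i(\alpha)$ lies between the other two. This holds for at most one $i$. If $\alpha$ is inner it holds for no $i$, since the three vertices then have a common neighbor.

Suppose $\alpha$ is not centered at $i$, so that $v_{i+1}(\alpha)$ and $v_{i+2}(\alpha)$ lie in the same component of $T \setminus \{v_i(\alpha)\}$. Let $1 \neq x \in F_i$. Passing from $\alpha$ to $\alpha \circ t_x$ replaces $v_{i+1}(\alpha)$ by its image under $\alpha(x)^{-1}$, and leaves the other two vertices alone. As $\alpha(x)^{-1}$ fixes $v_i(\alpha)$ and fixes no edge, this image lies in a different component. So $\alpha \circ t_x$ is centered at $i$.

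By induction, if $x_1 \cdots x_n$ is a non-empty reduced word in the free product and $x_n \in F_i$, then $t_{x_1} \circ \dots \circ t_{x_n}$ is centered at $i$. In particular it is not inner.
\end{proof}

\section{The BNS-invariant of $P\Sigma(A)$}\label{main}

We abbreviate $\Sigma^1(G)^c$ to $\Sigma^c$. The answer in \cite{KP} is phrased in terms of two kinds of subsets of $\cP$.

\begin{defn}
Let $\cQ \subseteq \cP$. We call $\cQ$ a \emph{p-set} if it can be partitioned into non-empty sets $\cQ_1, \cQ_2$ so that $a \in L$ and $b \in K$ whenever $\gen{a}{K} \in \cQ_1$ and $\gen{b}{L} \in \cQ_2$. We call $\cQ$ a \emph{$\delta$-p-set} if each letter occurs in it zero times or twice, and it can be partitioned into non-empty sets $\cQ_1, \cQ_2$ so that every element of $\cQ_1$ clashes with every element of $\cQ_2$.
\end{defn}

In $\cP^+$ a single notion covers both.

\begin{defn}
A pair $(\cQ_1, \cQ_2)$ of non-empty subsets of $\cP^+$ is \emph{admissible} if:
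\begin{enumerate}
\item[(A1)] each letter which occurs in $\cQ_i$ occurs there at least twice, for $i = 1,2$;
\item[(A2)] every element of $\cQ_1$ clashes with every element of $\cQ_2$.
\end{enumerate}
We write $X$ and $Y$ for the sets of letters occurring in $\cQ_1$ and $\cQ_2$ respectively. If $\gen{a}{K} \in \cQ_1 \cup \cQ_2$, we call $K$ a \emph{chosen domain} of $a$.
\end{defn}

\begin{lem}\label{Lemma:Two}
Let $(\cQ_1, \cQ_2)$ be admissible. Then $X \cap Y = \emptyset$, and every letter in $X \cup Y$ has exactly two chosen domains. If $a \in X$ and $b \in Y$, then one chosen domain of $a$ contains $b$, one chosen domain of $b$ contains $a$, and their remaining chosen domains coincide.
\end{lem}

\begin{proof}
Let $a \in X$ and $b \in Y$. The domains of $b$ are disjoint, so (A1) provides $\gen{b}{C} \in \cQ_2$ with $a \notin C$. By (A2), each $\gen{a}{K} \in \cQ_1$ has $b \in K$ or $K = C$. Each alternative holds for at most one $K$. So by (A1) there are exactly two such generators: $\gen{a}{C}$, and one whose domain contains $b$. In particular $a \neq b$. Since $\gen{a}{C} \in \cQ_1$ and $b \notin C$, the same argument applies with $a$ and $b$ exchanged.
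\end{proof}

We call the remaining domain $C$ the \emph{common domain} of $a$ and $b$. If $\{\infty\}$ is a chosen domain of some letter, then it is the common domain of that letter and each letter on the other side, because it contains no letter. Applying this twice shows that an admissible pair has one of two types:
\begin{enumerate}
\item[(I)] $\{\infty\}$ is the common domain of $a$ and $b$ for all $a \in X$ and $b \in Y$;
\item[(II)] $\cQ_1 \cup \cQ_2 \subseteq \cP$.
\end{enumerate}

\subsection{From characters to admissible pairs}\label{necessary}

\begin{prop}\label{Prop:Necessary}
If $[\chi] \in \Sigma^c$, then there is an admissible pair $(\cQ_1, \cQ_2)$ such that $\cQ_1 \cup \cQ_2$ contains the set $\cH^+$ of $\chi$-hyperbolic generators.
\end{prop}

\begin{proof}
Apply Lemma~\ref{Lemma:Subgroup} to an element of $\cH^+$ to obtain a proper subgroup $M$. Let $\cQ_1 = \cH^+ \cap M$. If $\cH^+ \setminus M$ is non-empty, let $\cQ_2$ be this set. Otherwise pick a generator outside $M$. By \eqref{Eq:Product} a second generator with the same letter lies outside $M$, and we let $\cQ_2$ consist of these two.

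The subgroup $M$ contains the centralizer of every element of $\cQ_1$ and contains no element of $\cQ_2$, so Lemma~\ref{Lemma:Commute} gives (A2). By \eqref{Eq:Product}, for each $\chi$-hyperbolic generator there is another with the same letter. The two commute, so both or neither lie in $M$. This gives (A1).
\end{proof}

\subsection{From admissible pairs to free products}\label{sufficient}

Fix an admissible pair $(\cQ_1, \cQ_2)$ and letters $a \in X$ and $b \in Y$. Let $C$ be their common domain, and put
$$U_1 = X \setminus C, \qquad U_2 = Y \setminus C, \qquad U_3 = C, \qquad U = U_1 \cup U_2 \cup U_3.$$
These sets are non-empty, since $a \in U_1$ and $b \in U_2$, and $U$ contains $X \cup Y$.

\begin{lem}\label{Lemma:ThreeSets}
Let $u \in U_i \cap V$. Then each of $U_{i+1}$ and $U_{i+2}$ is contained in a domain of $u$. If $u \in X \cup Y$, then one chosen domain of $u$ contains $U_{i+1}$ and the other contains $U_{i+2}$.
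\end{lem}

\begin{proof}
We use Lemma~\ref{Lemma:Two} throughout. Let $K \ni b$ and $L \ni a$ be the other chosen domains of $a$ and of $b$. Then $U_1 \subseteq L$ and $U_2 \subseteq K$.

If $u \in U_1$, then $u \in L$, so the common domain of $u$ and $b$ is $C = U_3$. The two chosen domains of $u$ cover $Y$, so the other one contains $U_2$. The case $u \in U_2$ is symmetric.

Now let $u \in C$. By \eqref{Eq:Miss}, the connected sets $K$ and $L$ miss $\Star{u}$, so each lies in a domain of $u$. This proves the first claim. If $u \in X$, then the common domain of $u$ and $b$ is $L \supseteq U_1$. The other chosen domain of $u$ contains $b$, and hence contains $K \supseteq U_2$. The case $u \in Y$ is symmetric.
\end{proof}

\begin{prop}\label{Prop:Sufficient}
Let $f\colon \cP^+ \to \RR$ be a non-zero function which vanishes outside $\cQ_1 \cup \cQ_2$ and which, for each $u \in X \cup Y$, takes opposite values on the two elements of $\cQ_1 \cup \cQ_2$ with letter $u$. Then $f$ extends to a character $\chi$ of $G$, and $[\chi] \in \Sigma^c$.
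\end{prop}

\begin{proof}
Let $F_i$ be the free abelian group on $U_i$, and let $F = F_1 \ast F_2 \ast F_3$. By Lemma~\ref{Lemma:ThreeSets} the sets $U_i$ are disjoint and no edge joins two of them. So there is an epimorphism $\rho\colon A \ast \langle \infty \rangle \to F$ which sends each vertex in $U$ to itself and kills all other vertices.

Let $G$ act on $A \ast \langle \infty \rangle$, fixing $\infty$. Each $\gen{u}{D} \in \cP$ descends through $\rho$ to an automorphism of $F$. Indeed, if $u \notin U$ it descends to the identity. If $u \in U_i$, then by Lemma~\ref{Lemma:ThreeSets} it descends to the automorphism which conjugates by $u$ each factor $F_j$ with $j \neq i$ and $U_j \subseteq D$, and fixes the remaining factors. (Conjugation by $u$ is invisible in the abelian group $F_i$.) Since $\cP$ generates $G$, we obtain a homomorphism $G \to \Out(F)$.

Conjugating both $F_{i+1}$ and $F_{i+2}$ by $u \in U_i$ is an inner automorphism of $F$. Hence the image of $G$ lies in $\theta(F)$, and Lemma~\ref{Lemma:PingPong} gives a homomorphism $\phi\colon G \to F$ such that, for $\gen{u}{D} \in \cP$,
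$$\phi(\gen{u}{D}) = \begin{cases}
u & \text{if $u \in U_i$ and $D$ contains $U_{i+1}$ but not $U_{i+2}$},\\
u^{-1} & \text{if $u \in U_i$ and $D$ contains $U_{i+2}$ but not $U_{i+1}$},\\
1 & \text{otherwise}.
\end{cases}$$
Each letter in $X \cup Y$ has a chosen domain other than $\{\infty\}$. So, by Lemma~\ref{Lemma:ThreeSets}, $\phi(G)$ is generated by a subset of $U$ containing $U_1 \cup U_2$. Thus $\phi(G) = F_1 \ast F_2 \ast F_3'$ for some $F_3' \leq F_3$.

Define a character $\psi$ of $F$ as follows. For $u \in U_i \cap (X \cup Y)$ put $\psi(u) = f(\gen{u}{D})$, where $D$ is the chosen domain of $u$ containing $U_{i+1}$. Put $\psi(u) = 0$ for all other $u \in U$. By Lemma~\ref{Lemma:ThreeSets} and the formula for $\phi$, the character $\chi = \psi \circ \phi$ agrees with $f$ on $\cP$, and hence on $\cP^+$ by \eqref{Eq:Product}. Lemma~\ref{Lemma:FreeProduct} now gives $[\chi] \in \Sigma^c$.
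\end{proof}

\begin{rem}
A reader content to quote Toinet's presentation can skip Lemmas~\ref{Lemma:PingPong} and~\ref{Lemma:ThreeSets} and argue as in \cite{KP}: send the two elements of $\cQ_1 \cup \cQ_2$ with letter $u$ to $u$ and $u^{-1}$ in $\mathbb{Z}^X \ast \mathbb{Z}^Y$, kill the other generators, and check the relations.
\end{rem}

By \eqref{Eq:Product}, a non-zero character which vanishes on all generators outside $\cQ_1 \cup \cQ_2$ restricts to a function $f$ as in Proposition~\ref{Prop:Sufficient}. So the two propositions together say that
\begin{equation}\label{Eq:Main}
[\chi] \in \Sigma^c \iff \cH^+ \subseteq \cQ_1 \cup \cQ_2 \text{ for some admissible pair } (\cQ_1, \cQ_2).
\end{equation}
It remains only to remove $\infty$ from the statement.

\setcounter{mainthm}{0}
\begin{mainthm}[Koban--Piggott]\label{Theorem:A}
Let $\chi$ be a non-zero character of $P\Sigma(A)$, and let $\cH \subseteq \cP$ consist of the partial conjugations on which $\chi$ is non-zero. Then $[\chi] \in \Sigma^c$ if and only if one of the following holds:
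\begin{enumerate}
\item $\cH$ is contained in a p-set;
\item $\chi(\inner{a}) = 0$ for all $a \in V$, and $\cH$ is contained in a $\delta$-p-set.
\end{enumerate}
\end{mainthm}

\begin{proof}
Suppose $[\chi] \in \Sigma^c$, and take an admissible pair as in \eqref{Eq:Main}. If it has type I, then by Lemma~\ref{Lemma:Two} deleting the generators $\gen{a}{\infty}$ leaves a p-set, and (1) holds. If it has type II, then $\cQ_1 \cup \cQ_2$ is a $\delta$-p-set and $\chi$ vanishes on every $\gen{a}{\infty}$, so (2) holds.

Conversely, suppose (1) holds. To each part of the p-set add $\gen{a}{\infty}$ for every letter $a$ occurring in that part. The result is an admissible pair. It contains $\cH^+$, since $\chi(\gen{a}{\infty}) \neq 0$ forces $a$ to occur in $\cH$. If (2) holds, then $\cH^+ = \cH$. Distinct generators with the same letter do not clash, so they lie in the same part of the $\delta$-p-set, and the two parts form an admissible pair. In both cases \eqref{Eq:Main} gives $[\chi] \in \Sigma^c$.
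\end{proof}

\begin{exam}
Let $\Gamma$ have $n \geq 2$ vertices and no edges. All domains are singletons, so by Lemma~\ref{Lemma:ThreeSets} the letters and chosen domains of an admissible pair lie in a three-element subset of $V \cup \{\infty\}$. Conversely, the generators whose letter and domain lie in a given triple form an admissible pair, with one letter on one side and the rest on the other. Hence $\Sigma^c$ consists of a circle for each of the $\binom{n}{2}$ triples containing $\infty$, and a $2$-sphere for each of the other $\binom{n}{3}$ triples. This is the theorem of \cite{OK}.
\end{exam}

\section{Graphs with a separating intersection of links}\label{sils}

A \emph{SIL} in $\Gamma$ consists of distinct non-adjacent vertices $a, b$ and a component $C$ of $\Gamma \setminus (\Link{a} \cap \Link{b})$ with $a, b \notin C$. We quote two results.

\begin{prop}[{\cite[Theorem 3.6]{CRSV}}]\label{Prop:NoSIL}
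When $\Gamma$ has no SIL, the group $P\Sigma(A)$ is isomorphic to a right-angled Artin group.
\end{prop}

\begin{thm}[{\cite[Theorem 4.1]{MV}}]\label{Theorem:MV}
Let $\psi$ be a non-zero character of the right-angled Artin group $B$ on a finite graph $\Delta$, and let $\Delta_\psi$ be the full subgraph on the vertices where $\psi$ is non-zero. Then $[\psi] \in \Sigma^1(B)$ if and only if $\Delta_\psi$ is connected and every vertex outside $\Delta_\psi$ has a neighbor in $\Delta_\psi$.
\end{thm}

\begin{prop}\label{Prop:SIL}
When $\Gamma$ has a SIL, no right-angled Artin group is isomorphic to $P\Sigma(A)$.
\end{prop}

\begin{proof}
Each admissible pair determines a subspace of $\Hom(G,\RR)$, consisting of the characters which vanish on all generators outside the pair. Let $W_{\mathrm{I}}$ and $W_{\mathrm{II}}$ be the unions of the finitely many subspaces arising from pairs of type I and of type II. By \eqref{Eq:Main}, a non-zero character represents a point of $\Sigma^c$ exactly when it lies in the closed set $W = W_{\mathrm{I}} \cup W_{\mathrm{II}}$. We make three observations.

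First, $W_{\mathrm{I}}$ and $W_{\mathrm{II}}$ share no non-zero character. Indeed, the characters in $W_{\mathrm{II}}$ kill every $\inner{a}$, while a character in $W_{\mathrm{I}}$ which does so kills every generator, by \eqref{Eq:Product}.

Second, $W_{\mathrm{I}}$ spans $\Hom(G,\RR)$. Given $\gen{a}{K} \in \cP$, choose $b \in K$ and let $L$ be the domain of $b$ containing $a$. The pair $(\{\gen{a}{K}, \gen{a}{\infty}\}, \{\gen{b}{L}, \gen{b}{\infty}\})$ is admissible of type I. By Proposition~\ref{Prop:Sufficient}, some character in $W_{\mathrm{I}}$ equals $1$ on $\gen{a}{K}$ and $0$ on the rest of $\cP$.

Third, $W_{\mathrm{II}}$ contains a non-zero character. Let $a, b, C$ form a SIL. Then $C$ misses $\Star{a}$ and $\Star{b}$, so it is a domain of both $a$ and $b$. Let $K$ be the domain of $a$ containing $b$, and $L$ the domain of $b$ containing $a$. The pair $(\{\gen{a}{K}, \gen{a}{C}\}, \{\gen{b}{L}, \gen{b}{C}\})$ is admissible of type II, and Proposition~\ref{Prop:Sufficient} applies.

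Now suppose that $G$ is the right-angled Artin group on a graph $\Delta$, and let $\mathcal{B}$ be the basis of $\Hom(G,\RR)$ dual to the vertices of $\Delta$. Let $0 \neq \chi \in W$, and let $E$ be the span of the elements of $\mathcal{B}$ which appear in $\chi$ with non-zero coefficient. By Theorem~\ref{Theorem:MV}, $W$ contains every character with the same support as $\chi$. These characters are dense in $E$, so $E \subseteq W$. A real vector space is not a finite union of proper subspaces, so $E$ lies in $W_{\mathrm{I}}$ or in $W_{\mathrm{II}}$, namely in the one containing $\chi$.

Hence $W_{\mathrm{I}}$ lies in the span of $\mathcal{B} \cap W_{\mathrm{I}}$, and $W_{\mathrm{II}}$ lies in the span of $\mathcal{B} \cap W_{\mathrm{II}}$. The second observation now forces $\mathcal{B} \subseteq W_{\mathrm{I}}$, and the third forces $\mathcal{B} \cap W_{\mathrm{II}} \neq \emptyset$. This contradicts the first.
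\end{proof}

Theorem~\ref{Theorem:B} is the combination of Propositions~\ref{Prop:NoSIL} and~\ref{Prop:SIL}.

\end{document}
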